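# A short proof that defect TQFTs give Gray categories with duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carqueville, Meusburger and Schaumann proved that every 3-dimensional defect TQFT gives rise to a linear Gray category with duals. We give a short proof of the same theorem. Diagrams are composed without rescaling, so the strictness axioms become equalities of diagrams. The tensorator is then given by a formula, and its axioms follow by linear interpolation. One uniqueness lemma defines the triangulator and proves all of its axioms.

## 1. Introduction

**Previous results.** Davydov, Kong and Runkel [DKR] extracted a pivotal 2-category from any 2-dimensional defect TQFT. Carqueville, Meusburger and Schaumann [CMS, Theorem 1.1] proved the 3-dimensional analogue, and theirs is the only proof I know. Two later results are close to it but do not cover arbitrary defect TQFTs. Goertz, Marino and Wedrich [GMW] construct one-object Gray categories with duals from foam evaluations, checking the axioms by explicit isomorphisms of foams. Müller [Mü] treats fully extended theories, assuming the stratified cobordism hypothesis.

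In [CMS], diagrams live in the unit cube and are composed by stacking and rescaling. This is not strictly associative. So 1- and 2-morphisms are isotopy classes, and a space of 3-morphisms is a limit over representatives. The comparison maps must be independent of the chosen isotopies, and every operation must be compatible with them. The axioms are then read off from isotopies in the 3-dimensional graphical calculus of [BMS].

**What is new.** The theorem and the resulting Gray category are those of [CMS]. The contribution is a simpler proof. Each 1- or 2-morphism has a single drawing, and one rule defines all three compositions. The isotopy classes, the limit over representatives and the graphical calculus are not needed.

| Axioms | Reason in [CMS] | Reason here |
|---|---|---|
| Associativity, units, whiskering | isotopy invariance and the limit | equality of diagrams (§4) |
| Tensorator | 3-dimensional diagram calculus | linear interpolation (§5) |
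| Duals of 2-morphisms | isotopy invariance | three planar moves (§6) |
| Triangulator | four 3-dimensional isotopies | one uniqueness lemma (§7) |

We use textbook facts about flows, collars, tubular neighbourhoods and isotopy extension [H]. We also use one classical fact about the plane [S]:

**(S)** *Every compactly supported diffeomorphism of $\mathbb R^2$ is joined to the identity by a compactly supported smooth isotopy.*

No result of [CMS] or [BMS] is used.

**Borrowed ideas.** Composing without rescaling is the idea of Moore paths; compare the Gray groupoid of a space in [B]. Labelling holes by state vectors comes from [DKR, CMS]. Treating top morphisms as pictures modulo evaluation is standard in skein theory [MW]. The moves in §6 are the usual 2-dimensional ones, and Lemma 3 rests on a simple case of the Alexander method [FM].

## 2. The statement

### Defect TQFTs

*Defect data* $\mathbb D$ consist of three label sets $D_3,D_2,D_1$ with adjacency rules. Each element of $D_2$ has a source and a target in $D_3$. Each element of $D_1$ is assigned either a cyclically composable cyclic list of signed elements of $D_2$, or an element of $D_3$.

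A *decorated stratification* of an oriented 3-manifold consists of regions, oriented sheets and oriented lines, labelled by $D_3$, $D_2$ and $D_1$. A sheet separates its source from its target. Near a line the sheets look like the pages of a book, and a positive loop around the line meets the assigned list of sheets, or stays in the assigned region. There are no interior point strata. A surface $\Sigma$ is decorated by decorating $\Sigma\times[0,1]$.

Closed decorated surfaces and isomorphism classes of decorated bordisms form a symmetric monoidal category. A *defect TQFT* is a symmetric monoidal functor
$$Z:\operatorname{Bord}_3^{\rm def}(\mathbb D)\to \operatorname{Vect}_\Bbbk .$$

### Words and strings

A *letter* is a signed element of $D_2$, where the sign $-$ exchanges source and target. A *word* $\alpha:u\to v$ is a composable sequence of letters, read from right to left. Empty words $1_u$ are allowed. The word $\alpha^\#$ is obtained by reversing the order and all signs.

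There are two kinds of *generators* $g:\alpha\to\beta$ between parallel words.

* A *vertex* is a tuple $(d,\pm,\alpha,\beta)$ with $d\in D_1$. We require that $\mathbb D$ allows a line labelled $d$, pointing up or down according to the sign, with the sheets $\alpha$ on its right and $\beta$ on its left.
* The *folds* are $c_a:1\to aa^\#$ and $c_a^\dagger:aa^\#\to 1$, for each letter $a$.

Setting $(d,\pm,\alpha,\beta)^\dagger=(d,\mp,\beta,\alpha)$ makes $\dagger$ an involution on generators without fixed points.

A *layer* is a triple $\gamma g\delta:\gamma\alpha\delta\to\gamma\beta\delta$, where $\gamma,\delta$ are words. A *string* $X=L_1\otimes\dots\otimes L_n$ is a composable sequence of layers, again read from right to left. We put $|X|=n$ and allow empty strings $1_\alpha$. The whiskering $\gamma X\delta$ is defined layer by layer. The string $X^\dagger$ is obtained by reversing the order of the layers and applying $\dagger$ to their generators.

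Extend the folds to words by
$$c_{1_u}=1_{1_u},\qquad c_{\alpha\beta}=\alpha c_\beta\alpha^\#\otimes c_\alpha , \tag{1}$$
and put
$$e_\alpha=(c_{\alpha^\#})^\dagger,\qquad \zeta_\alpha=\alpha e_\alpha\otimes c_\alpha\alpha:\alpha\to\alpha. \tag{2}$$

### Gray categories with duals

We recall the definition from [BMS, CMS]. A *Gray category with duals* has objects, 2-categories $\mathcal G(u,v)$ of 1-, 2- and 3-morphisms with compositions $\otimes$ and $\circ$, and unit 1-morphisms $1_u$. It has the following further structure.

**(W)** Whiskering by a 1-morphism on either side is a strict 2-functor. Whiskering is strictly associative and unital.

**(T)** For $X:\beta\to\beta'$ in $\mathcal G(v,v')$ and $Y:\alpha\to\alpha'$ in $\mathcal G(u,v)$ there is a *tensorator*
$$\sigma_{X,Y}:X\alpha'\otimes\beta Y\to\beta'Y\otimes X\alpha .$$

* (T1) It is invertible, and natural in $X$ and $Y$.
* (T2) It is an identity if $X$ or $Y$ is. Also $\sigma_{X\gamma,Y}=\sigma_{X,\gamma Y}$ and $\sigma_{\gamma X,Y\delta}=\gamma\sigma_{X,Y}\delta$.
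* (T3) $\sigma_{X,Y'\otimes Y}=(1\otimes\sigma_{X,Y})\circ(\sigma_{X,Y'}\otimes1)$ and $\sigma_{X'\otimes X,Y}=(\sigma_{X',Y}\otimes1)\circ(1\otimes\sigma_{X,Y})$.

**(P)** Each $\mathcal G(u,v)$ has an involutive strict 2-functor $\dagger$ that fixes 1-morphisms and reverses $\otimes$ and $\circ$. Each $X:\alpha\to\beta$ has a *coevaluation* $\eta_X:1_\beta\to X\otimes X^\dagger$.

* (P1) $\eta_{1_\alpha}$ is an identity, and whiskering commutes with $\dagger$ and $\eta$.
* (P2) $(\Phi\otimes1)\circ\eta_X=(1\otimes\Phi^\dagger)\circ\eta_Y$ for $\Phi:X\to Y$.
* (P3) $(1\otimes(\eta_{X^\dagger})^\dagger)\circ(\eta_X\otimes1)=1_X$.
* (P4) $\eta_{X\otimes Y}=(1\otimes\eta_Y\otimes1)\circ\eta_X$.

**(D)** There is an involution $\#$ on 1-morphisms that reverses composition and fixes units, with folds $c_\alpha:1\to\alpha\alpha^\#$ satisfying (1). In the notation (2), there are invertible *triangulators* $\tau_\alpha:\zeta_\alpha\to1_\alpha$.

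* (D1) $\tau_{1_u}$ is an identity.
* (D2) $\tau_{\alpha\beta}=(\alpha\tau_\beta\otimes\tau_\alpha\beta)\circ(1\otimes\sigma^{-1}_{\alpha c_\beta,\,e_\alpha\beta}\otimes1)$.
* (D3) $1_{c_\alpha}=(\alpha(\tau_{\alpha^\#}^{-1})^\dagger\otimes1)\circ(1\otimes\sigma_{c_\alpha,c_\alpha})\circ(\tau_\alpha^{-1}\alpha^\#\otimes1)$.

(In (D2), [CMS] print the first two factors in the other order. The order here is the one for which the composite is defined.) The Gray category is *$\Bbbk$-linear* if the 3-morphisms form vector spaces, $\circ$ and $\otimes$ are bilinear, and whiskering is linear.

For parallel strings $X,Y$, let $S_{X,Y}$ be the decorated sphere showing $X$ on its lower half and $Y$ on its upper half. A precise model is given in §4.

**Theorem.** *Every defect TQFT $Z$ gives rise to a $\Bbbk$-linear Gray category with duals $\mathcal T_Z$. Its objects are the elements of $D_3$, its 1-morphisms are the words, its 2-morphisms are the strings, and*
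$$\operatorname{Hom}(X,Y)=Z(S_{X,Y}).$$
*Its 3-morphisms are composed by applying $Z$ to balls with two holes. Identities, tensorators, coevaluations and triangulators are the values of $Z$ on balls containing a cylinder, a crossing, a cup and a cusp.*

## 3. Values of configurations

We only need smooth stratifications, which are locally diffeomorphic to a blank region, a plane in $\mathbb R^3$, or a book. These are allowed in [CMS], where isomorphisms need only be smooth on each stratum and so can change the angles between pages. We record orientations of strata as co-orientations, so that decorations pull back along submersions.

Call a vector field *tangent* if it is tangent to every stratum. In the local models, each vector tangent to a stratum extends locally to a tangent field. Tangent fields can be patched by partitions of unity, and their flows preserve decorations. In particular, a closed surface transverse to the strata has a collar, unique up to isotopy. Compact regions bounded by such surfaces are therefore bordisms.

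A *configuration* $F$ on $\mathbb R^3$ consists of:

* finitely many disjoint smooth closed balls $H$, called *holes*;
* a decorated stratification outside their interiors, transverse to their boundaries;
* a vector $v_H\in Z(\partial H)$ for each hole.

Orientation-preserving diffeomorphisms act on configurations. They act on the vectors through $Z$ of the mapping cylinders.

Let $B$ be a ball whose boundary misses the holes and is transverse to the strata. The *value* of $F$ on $B$ is
$$\langle F\rangle_B=Z\Big(B\setminus\bigcup_{H\subset B}\operatorname{int}H\Big)\Big(\bigotimes_{H\subset B} v_H\Big)\in Z(\partial B).$$
Since $Z$ is a symmetric monoidal functor, we have:

* **(V1)** $\langle fF\rangle_{fB}=Z(f|_{\partial B})\langle F\rangle_B$ for every orientation-preserving diffeomorphism $f$.
* **(V2)** The value is unchanged if a smaller such ball is replaced by a hole labelled with its value.

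A family $F_t$, $t\in[0,1]$, is a *deformation* if it is constant outside a compact set and *locally trivial*. The latter means that near each point and each hole of each $F_{t_0}$, the nearby $F_t$ arise by moving $F_{t_0}$ through a smooth family of embeddings. Local triviality is automatic if fixed pieces are moved smoothly and pasted along open sets on which they agree. All our families arise in this way.

**Lemma 1.** *A deformation does not change the value on a large ball.*

*Proof.* The velocities of the local embeddings are local lifts of $\partial_t$ to $\mathbb R^3\times[0,1]$, tangent to the traces of the strata and of the hole boundaries. Patch them by a partition of unity, using $\partial_t$ outside a compact set. The flow is a compactly supported isotopy carrying the strata and holes of $F_0$ to those of $F_t$.

The flow also carries the vectors correctly. Over a short time interval, its restriction to a hole boundary is isotopic to the given motion, and isotopic maps of decorated surfaces have the same mapping cylinder. Now apply (V1). ∎

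## 4. Composition without rescaling

We give configurations a size along each of the coordinates $x,y,z$. A size is a smooth nonnegative function of the *later* coordinates, so shifting by a size is a diffeomorphism. All three compositions use one rule.

> **(J)** Let $F,G$ have sizes $p,q$ along a coordinate $\xi$. Shift $F$ by $-q$ and $G$ by $+p$ along $\xi$. Use $F$ on $\xi\le p-q$ and $G$ on $\xi\ge p-q$. Give the result size $p+q$.

This rule is strictly associative: both bracketings shift three factors of sizes $p,q,r$ by $-q-r$, $p-r$ and $p+q$. Sizes along earlier coordinates are carried along by the shifts, and "agrees" below includes agreement of those sizes.

**Along $x$.** A *slab* from $u$ to $v$ is a configuration with a *width* $w(y,z)$. All sheets, lines and holes must lie in $|x|<w$. The label must be $u$ on $x\ge w$ and $v$ on $x\le -w$. Rule (J) defines the product $F\square G$ of composable slabs.

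Draw a letter as the labelled plane $x=0$, with width $1$. Draw a word as the $\square$-product of its letters.

**Along $y$.** A slab goes from $\alpha$ to $\beta$ with *length* $l(z)$ if it agrees with the drawing of $\alpha$ near $\{y\ge l\}$ and with that of $\beta$ near $\{y\le -l\}$. Rule (J) defines $F\otimes G$.

Draw each generator as a $z$-independent slab of length $1$. Its picture in the $(x,y)$-plane is a point with $y$-monotone arcs attached, or a single arc with one turning point. Choose the drawing for one member of each pair $g,g^\dagger$, and obtain the other by the half-turn
$$\dagger:(x,y,z)\mapsto(x,-y,-z).$$
Draw layers using $\square$ and strings using $\otimes$. A string $X$ then has length $|X|$. We use the same symbols for words and strings as for their drawings.

**Along $z$.** A *diagram* $F:X\to Y$ between parallel strings is a slab with a length and a constant *height* $h$. It must agree with $X$ near $\{z\le -h\}$ and with $Y$ near $\{z\ge h\}$. Rule (J) defines $G\circ F$. Heights can be increased freely, and we give $F\otimes G$ the larger of the two heights.

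The following are **equalities of diagrams**, immediate from (J).

* **(L1)** The products are associative, and factors of size $0$ are units.
* **(L2)** Whiskering $\gamma F\delta=\gamma\square F\square\delta$ keeps lengths and heights, and commutes with $\otimes$, $\circ$ and $\dagger$. This is because $\square$ is performed separately over each point $(y,z)$.
* **(L3)** $(G\circ F)\otimes(G'\circ F')=(G\otimes G')\circ(F\otimes F')$ when the four heights are equal.
* **(L4)** The half-turn $\dagger$ is an involution that reverses $\otimes$ and $\circ$.

In particular, drawing respects whiskering, $\otimes$ and $\dagger$ of strings.

### The value of a diagram

Let $R$ bound the widths and lengths of parallel strings $X,Y$. Put $X$ on $z<0$ and $Y$ on $z\ge0$. Away from the square $\{|x|,|y|\le R,\ z=0\}$ this defines a stratification $E$.

Every diagram $X\to Y$ equals $E$ outside a compact set. Conversely, every configuration with this property is a diagram for suitable sizes. Start with the sizes of $X$ and $Y$, and enlarge first the width, then the length, on compact sets. Then take a large height.

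Let $\chi$ be a smooth function that vanishes on $[-R,R]$ and has the sign of its argument elsewhere. The field $(\chi(x),\chi(y),z)$ is tangent to $E$. It points outwards across every sphere about the origin of radius greater than $2R$. Its flow identifies these decorated spheres and shows that the shells between them are cylinders. This sphere is $S_{X,Y}$.

Define $\langle F\rangle\in Z(S_{X,Y})$ to be the value of $F$ on a large round ball. By (V2), the radius does not matter. A locally trivial family of diagrams $X\to Y$ with bounded sizes is a deformation, so its value is constant.

**Lemma 2.**

1. *Every vector of $Z(S_{X,Y})$ is the value of a diagram.*
2. *The values of $G\circ F$ and $F\otimes G$ are bilinear functions of $\langle F\rangle$ and $\langle G\rangle$. The values of $\gamma F$, $F\gamma$ and $F^\dagger$ are linear functions of $\langle F\rangle$.*

*Proof.* (1) Take $E$ with one large round hole, labelled by the vector.

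(2) For $\dagger$, this is (V1). Let $*$ be one of the three products, with one factor a word in the case of $\square$. Take finitely many diagrams $F_i$ with a common source and target, and likewise $G_j$. Choose a large round ball $B$ outside which each of them equals its stratification $E$.

The sizes $p_i$ of the $F_i$ in the direction of $*$ agree outside a compact set. Choose one size $p\ge\max_i p_i$ that agrees with them outside a compact set, and that on $B$ is a constant larger than the radius of $B$. Choose $q$ likewise for the $G_j$.

Interpolating linearly from $(p_i,q_j)$ to $(p,q)$ in (J) deforms $F_i*G_j$. The result contains two disjoint translates of $B$, filled with $F_i$ and $G_j$. Outside them it is independent of $i$ and $j$. By Lemma 1 and (V2),
$$\langle F_i*G_j\rangle=Z(M)\big(\langle F_i\rangle\otimes_\Bbbk\langle G_j\rangle\big)$$
for a single ball $M$ with two holes. This proves both dependence on values alone and bilinearity. ∎

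Define the 3-morphisms $X\to Y$ to be the diagrams modulo equality of values. By Lemma 2, they form the vector space $Z(S_{X,Y})$, and all the operations descend to it. By (L1)–(L4), we obtain linear 2-categories $\mathcal T_Z(u,v)$ satisfying (W), with an involutive 2-functor $\dagger$ that commutes with whiskering.

## 5. The tensorator

Write $F_s$ for $F$ shifted along $y$ by a function $s(z)$. Let $F$ and $G$ be diagrams in $\mathcal T_Z(v,v')$ and $\mathcal T_Z(u,v)$, of lengths $m(z)$ and $n(z)$. Suppose that along $y$ they go from $\beta$ to $\beta'$ and from $\alpha$ to $\alpha'$.

For a smooth function $\theta:\mathbb R\to[-1,1]$ that equals $1$ or $-1$ near each end, put
$$C_\theta(F,G)=F_{\theta n}\,\square\,G_{-\theta m}.$$
This is a diagram of length $m+n$. For the two constant functions, (J) gives
$$C_{-1}(F,G)=F\alpha'\otimes\beta G,\qquad C_{1}(F,G)=\beta'G\otimes F\alpha. \tag{3}$$
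By linear interpolation and Lemma 1, **the value of $C_\theta(F,G)$ depends on $\theta$ only through its two limits.** Define
$$\sigma_{X,Y}=\langle C_\theta(X,Y)\rangle,\qquad \theta(-\infty)=-1,\quad \theta(+\infty)=1 .$$
Below we ignore translations along $z$, which are deformations.

**(T1).** Composing $C_\theta(X,Y)$ and $C_{-\theta}(X,Y)$ in either order gives some $C_{\theta'}(X,Y)$, where $\theta'$ has equal limits. Its value is an identity.

For $F:X\to X'$ and $G:Y\to Y'$, naturality reads, by (3),
$$\sigma_{X',Y'}\circ\langle C_{-1}(F,G)\rangle=\langle C_1(F,G)\rangle\circ\sigma_{X,Y}.$$
Both sides have the form $\langle C_\theta(F,G)\rangle$ with $\theta$ rising from $-1$ to $1$. The rise happens above $F$ and $G$ on the left, and below them on the right. So the two sides are equal.

**(T2).** If $X$ or $Y$ is empty, then that factor is invariant under shifts and the other factor is not shifted. The remaining identities hold for the diagrams themselves, because $\square$ is associative and whiskering keeps lengths and commutes with shifts.

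**(T3).** Put $m=|X|$, $n=|Y|$ and $n'=|Y'|$. For $t-t'\ge n+n'$, let $[Y'_{t'},Y_t]$ show $Y'_{t'}$ on the left, $Y_t$ on the right, and their common word in between. Both sides of the first identity are represented by diagrams
$$X_s\,\square\,[Y'_{t'},Y_t],$$
where $(s,t',t)$ is a path, parametrised by $z$, in the half-space $t-t'\ge n+n'$. Both paths run from $(-n-n',\,m-n,\,m+n')$ to $(n+n',\,-m-n,\,n'-m)$. The left side goes straight, and the right side goes via $(n'-n,\,-m-n,\,m+n')$.

A half-space is convex, so we can interpolate linearly between the two paths and apply Lemma 1. The second identity is the same argument with $[X'_{s'},X_s]\square Y_t$.

## 6. Duals of strings

Fix an unbounded smooth function $\lambda$ with $\lambda(z)=0$ for $z\ge0$ and $\lambda'(z)<0$ for $z<0$. Put $r(y,z)=\sqrt{y^2+\lambda(z)}$. Away from the ray $r=0$, this is a submersion with U-shaped level curves.

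For $X:\alpha\to\beta$, pull back the planar picture of $X$, with its width, along
$$(x,y,z)\mapsto\big(x,\ |X|-r(y,z)\big).$$
Near the ray the result is just $\alpha$, so it is a smooth slab. It equals $X\otimes X^\dagger$ for $z\ge0$ and $\beta$ for $z\ll0$. Let $\eta_X$ be its value. Since $\square$ commutes with this pullback, (P1) holds for the slabs themselves.

The other three axioms take place in the $(y,z)$-plane. An *$X$-ribbon* is the part $|y|\le|X|$ of the drawing of $X$, transported by an orientation-preserving embedding in the variables $(y,z)$. Reparametrising its core changes nothing, because $X$ is independent of $z$. Empty strings need no ribbon.

Thus $\eta_X$ is a U-shaped ribbon. The diagram $X\to Y$ of Lemma 2(1) is a *coupon*, meaning its part over a large disc, with an $X$-ribbon below and a $Y$-ribbon above. We choose its length and height large enough to contain the coupon.

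Each side of (P2)–(P4) consists of ribbons and at most one coupon, with a word over each remaining region of the plane. Near its free edges, each piece agrees with the adjacent word. We may therefore trim touching ribbons apart, and a compactly supported isotopy of the pieces is a deformation. By isotopy extension and uniqueness of tubular neighbourhoods, the value depends only on the planar isotopy class of the coupon and the cores.

* **(P2).** Both sides are one U carrying the coupon of $\Phi$. The coupon is on the left leg, or half-turned on the right leg. Slide it round the U.
* **(P3).** The left side is one S-shaped $X$-ribbon. Straighten it.
* **(P4).** An $(X\otimes Y)$-ribbon is an $X$-ribbon beside a $Y$-ribbon. So both sides consist of a U labelled $Y$ nested in a U labelled $X$.

## 7. The triangulator

A *movie* is a diagram without holes whose strata are transverse to all horizontal planes. Identities and the diagrams $C_\theta(X,Y)$ are movies. Movies are closed under $\circ$, $\otimes$, whiskering and $\dagger$.

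In a movie $X\to Y$, lift $\partial_z$ to a tangent field that equals $\partial_z$ outside a compact set. Its flow shows that the slice at height $z$ is $f_z(X)$. Here $f_z$ is a compactly supported isotopy of the $(x,y)$-plane, equal to the identity for $z\ll0$ and to a fixed map $f_\infty$ for $z\gg0$. Conversely, every such isotopy carrying $X$ to $Y$ gives a movie. In particular, movies can be run backwards.

Call a string *plain* if its planar picture has no vertices and no closed curves.

**Lemma 3.** *If $X$ is plain, then all movies $X\to Y$ have the same value.*

*Proof.* Let $f_z$ and $f'_z$ describe two such movies, and put $\varphi=(f'_\infty)^{-1}f_\infty$. The curves of $X$ are disjoint properly embedded lines, and $\varphi$ preserves their union $A$. Since $\varphi$ has compact support, it preserves each line together with its direction and its two sides.

We join $\varphi$ to the identity through compactly supported diffeomorphisms preserving $A$.

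1. On each line, $\varphi$ is increasing. Linear interpolation, extended over a tubular neighbourhood, makes $\varphi$ the identity on $A$.
2. Uniqueness of tubular neighbourhoods then makes it the identity near $A$.
3. Now it has compact support in $\mathbb R^2\setminus A$. Each component of this set is diffeomorphic to a plane, so (S) applies.

Let $\varphi_z$ be the resulting path, equal to the identity for $z\ll0$ and to $\varphi$ for $z\gg0$. The diffeomorphism
$$(p,z)\mapsto\big(f'_z\,\varphi_z\,f_z^{-1}(p),\ z\big)$$
has compact support and carries the first movie to the second. Apply (V1). ∎

For every word $\alpha$ there is a movie $\zeta_\alpha\to1_\alpha$. For an empty word, take the identity. For a letter, $\zeta_\alpha$ is a single S-shaped curve, which we straighten. For longer words, use the right side of (D2) inductively.

The strings $1_\alpha$ and $c_\alpha$ are plain. So is $\zeta_\alpha$, being isotopic to $1_\alpha$. By Lemma 3 we may define
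$$\tau_\alpha=\text{the common value of all movies }\zeta_\alpha\to1_\alpha .$$

Composing such a movie with its reverse, in either order, gives a movie from a plain string to itself. By Lemma 3 its value is the identity. Hence $\tau_\alpha$ is invertible, and its inverse is also the value of a movie.

In each of (D1), (D2) and (D3), both sides are now values of movies with the same plain source and the same target. They are equal by Lemma 3. The conditions on $\#$ and $c_\alpha$ hold by their definitions in §2. This proves the theorem. ∎

## 8. Agreement with the original construction

The 1-morphisms of [CMS] are stacks of labelled planes up to linear isotopy, that is, words. Their 2-morphisms are cylinders over planar diagrams, up to isotopies that preserve the order of vertices and turning points. Cutting between consecutive such points gives a string, and our drawing of that string is, after rescaling, a representative. Their bookkeeping includes some duplicate and blank generators. These may be kept, since our proof uses letters and generators only through their drawings.

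Their space of 3-morphisms is a limit of isomorphic state spaces, one of which is our $Z(S_{X,Y})$. Their compositions are given by the balls with two holes in Lemma 2. Their tensorator and coevaluation are the values of the crossing in §5 and the cup in §6. Their cusp is a movie $\zeta_\alpha\to1_\alpha$, so its value is our $\tau_\alpha$. Thus $\mathcal T_Z$ is the Gray category with duals of [CMS].
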